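# Winding-invariant prime ideals in quantum reductive monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodearl and Lenagan showed that each winding-invariant prime ideal of the algebra of generic quantum $n\times n$ matrices is pulled back, along the comultiplication, from a unique pair of invariant primes in two triangular localized factor algebras. We prove such a decomposition for every finitely generated sub-bialgebra of a generic quantized coordinate ring $\mathcal O_q(G)$, where $G$ is any connected reductive group. This covers the quantization of every reductive monoid, normal or not, over an arbitrary field. The invariant primes are listed explicitly, and all inclusions among them are described by four inequalities in the Bruhat order. We also show that all primes are completely prime and compute the dimension of every stratum of the prime spectrum.

## Introduction

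Let $k$ be a field and let $q\in k^\times$ not be a root of unity. The main theorem of Goodearl and Lenagan [8, Theorem 3.5] gives an "LU-decomposition" for each winding-invariant prime of $\mathcal O_q(M_n(k))$. It is proved by calculations with quantum minors. It treats each pair of step patterns separately, and so does not compare primes with different patterns. Here we replace $M_n$ by an arbitrary reductive monoid, and we strengthen the bijection to a description of the whole poset of invariant primes.

Let $G$ be a connected complex reductive group with weight lattice $X$, simple roots $\alpha_i$ and Weyl group $W$. Then $\mathcal O_q(G)=\bigoplus_{\lambda\in X^+}C(\lambda)$, where $C(\lambda)$ is the space of matrix coefficients of the simple module $V(\lambda)$. Throughout, $A$ is a finitely generated sub-bialgebra of $\mathcal O_q(G)$. Thus
$$A=\bigoplus_{\lambda\in\Gamma}C(\lambda),$$
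where $\Gamma$ is the set of highest weights occurring in the tensor powers of some module $V_0$. At $q=1$ this is the coordinate ring of the monoid $M$ obtained by closing the image of $G$ in $\operatorname{End}V_0$, and every irreducible reductive monoid arises in this way [22]. Examples are quantum matrices, their symplectic and orthogonal analogs, and the quantum Vinberg monoid [6]. With $T=\operatorname{Hom}(X,k^\times)$, the torus $H=T\times T$ acts on $A$ by left and right winding automorphisms. An *$H$-prime* is an $H$-invariant prime ideal.

A *face* of $\Gamma$ is a subset $\Lambda=\Gamma\cap\ker\phi$, where $\phi$ is a dominant coweight with $\phi\le0$ on $\Gamma$. The faces are finite in number, and they play the role of the rank of a matrix. Put
$$J=\{i\mid \alpha_i\in\mathbb Q\Lambda\},\qquad K=\{i\mid(\alpha_i,\Lambda)=0\}.$$
Call $r\in W$ *admissible* for $\Lambda$ if $r\alpha_j>0$ for $j\in J$ and $r\alpha_l<0$ for $l\in K$, and set
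$$\Pi_\Lambda=\{(r,v)\in W^2\mid r\text{ is admissible and }r\le v\}.$$
For admissible $r$ we construct an algebra $R_{\Lambda,r}$. It is a localized factor algebra of $A$ through a lower step-triangular map $\pi_r$, and also through the transposed map $\pi_r\tau$. Its invariant primes $Q_{r,v}$ are indexed by the elements $v\ge r$.

**Theorem A.** *Every prime ideal of $A$ is completely prime. For a face $\Lambda$ and $(r,v),(c,w)\in\Pi_\Lambda$, let $P(\Lambda;r,v;c,w)$ be the kernel of*
$$A\xrightarrow{\ \Delta\ }A\otimes A\xrightarrow{\ \pi_r\otimes\pi_c\tau\ }R_{\Lambda,r}\otimes R_{\Lambda,c}\longrightarrow (R_{\Lambda,r}/Q_{r,v})\otimes(R_{\Lambda,c}/Q_{c,w}).$$
*These ideals are distinct, and they are exactly the $H$-primes of $A$. In particular, $A$ has $\sum_\Lambda|\Pi_\Lambda|^2$ $H$-primes.*

**Theorem B.** *Let $J$ belong to $\Lambda$ and $K'$ to $\Lambda'$. Then $P(\Lambda;r,v;c,w)\subseteq P(\Lambda';r',v';c',w')$ if and only if $\Lambda'\subseteq\Lambda$ and there exist $y_1,y_2\in W_J$ and $z_1,z_2\in W_{K'}$ with*
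$$ry_1\le r'z_1,\qquad v'z_1\le vy_2,\qquad cy_2\le c'z_2,\qquad w'z_2\le wy_1.\tag{$*$}$$

Let $\sigma_\Lambda$ be the involution of $X_{\mathbb Q}\oplus X_{\mathbb Q}$ which is $1$ on the diagonal copy of $\mathbb Q\Lambda$ and $-1$ on its orthogonal complement.

**Theorem C.** *The stratum of $\operatorname{spec}A$ attached to $P(\Lambda;r,v;c,w)$ is homeomorphic to the spectrum of a Laurent polynomial ring over $k$ in $\dim\ker\bigl(\sigma_\Lambda-(v^{-1}r\oplus w^{-1}c)\bigr)$ variables.*

Two questions remain open here. We do not compute $\Delta^{-1}(P\otimes A+A\otimes P')$ for arbitrary $H$-primes $P,P'$. Also, we obtain generators for the $H$-primes only up to radical; see (4.5) and (5.3).

**Algebraic background.** The *stratum* of an $H$-prime $P$ consists of the primes whose largest $H$-invariant subideal is $P$. By the theory of Goodearl and Letzter ([11]; [2, II.2.13]), it is homeomorphic to the spectrum of the center of the localization of $A/P$ at its nonzero $H$-eigenvectors. That center is a Laurent polynomial ring over the field $Z(\operatorname{Fract}A/P)^H$.

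For quantum matrices much has been learned since [8]. Cauchon [4] classified the $H$-primes by diagrams, Launois [18] identified their poset with a Bruhat interval, and Casteels [3] proved that they are generated by quantum minors. The dimensions of the strata are given in [1] and [25]. For $A=\mathcal O_q(G)$ the $H$-primes and their inclusions are due to Hodges, Levasseur and Toro [14] and Joseph [16]. Quantum flag varieties and Schubert cells were treated by Gorelik [12] and Yakimov [23, 24, 25].

A general $A$ is neither an iterated skew polynomial ring nor a Hopf algebra, so these results do not apply to it. We know of no earlier classification even for the symplectic monoid. Our main input is the Schubert cell theorem quoted in (6.2). The plan of Sections 1–3 follows [8], and the use of extreme rows as normal elements is taken from [14, 16]. The inclusions come from a lifting lemma, (4.2). It is modeled on the lifting property of the Bruhat order and on the analysis of invariant primes in skew polynomial rings in [11].

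**Geometric background.** One may picture $P(\Lambda;r,v;c,w)$ as the ideal of a set of products $Le_\Lambda U$. Here $e_\Lambda$ is an idempotent of $M$, while $L$ and the transpose of $U$ range over lifts of two Richardson varieties. For the wonderful compactification, such sets appear among the partitions studied by Lu and Yakimov [19]. When $K'=\varnothing$, condition $(*)$ splits into two copies of Springer's closure relation for Borel double cosets [21], in the form given in [13]. When $\Lambda=\Lambda'$ and $J=\varnothing$, it splits into two copies of Rietsch's closure relation for partial flag varieties [20]. These results are not used in the proofs.

**Some notation and conventions.** Passing to a finite cover, we assume that $G$ is the product of a simply connected group and a torus. The form $(\ ,\ )$ on $X$ is rational, positive definite and $W$-invariant, and short roots have squared length $2$. We write $\le$ for both the dominance order on $X$ and the Bruhat order on $W$. The Demazure product on $W$ is written $*$. It is associative and monotone, and $y*s=\max(y,ys)$ for simple $s$.

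The quantized enveloping algebra $U$ is generated by $T$ and the $E_i,F_i$, with the coproduct of [15]. In particular $\Delta E_i=E_i\otimes1+K_i\otimes E_i$, where $K_i\in T$. The subalgebras $U^\pm$ are as usual, and $U_J$ is generated by $T$ and the $E_j,F_j$ with $j\in J$. Modules are finite dimensional and $X$-graded. They are semisimple and have the classical characters. A module is *polynomial* if all its highest weights lie in $\Gamma$.

For $\xi\in V^*$ and $x\in V$, let $[\xi\mid x]$ be the function $u\mapsto\xi(ux)$, so that $[\xi\mid x][\eta\mid x']=[\xi\otimes\eta\mid x\otimes x']$. We write $\xi u$ for $\xi\circ u$, and say that $\xi$ has weight $\nu$ if it kills all other weight spaces. The weights of $\xi$ and $x$ are the *row* and *column weights* of $[\xi\mid x]$. An ideal is $H$-invariant exactly when it is graded by this pair of weights. The extremal vectors $x_{y\lambda}$, their duals $\xi_{y\lambda}$, the transposition $\tau$ and the braidings are recalled in (6.1). The symbol $\doteq$ means equality up to a nonzero scalar.

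## 1. A partition of $\operatorname{spec}A$

We attach to each prime a face and two admissible elements. These replace the rank and the two index sequences of [8, Section 1].

**1.1.** Let $\Lambda$ be a face, defined by $\phi$. Every weight $\mu$ of a polynomial module $V$ satisfies $\phi(\mu)\le0$. Let $V^0$ be the sum of the weight spaces with $\phi(\mu)=0$. Then $(V\otimes V')^0=V^0\otimes V'^0$, and $V(\lambda)^0\ne0$ exactly when $\lambda\in\Lambda$. Call $\lambda\in\Lambda$ *generic* if its stabilizer is $W_K$. Generic weights exist because $\Lambda$ is closed under addition.

**1.2. Lemma.** (a) *The sets $J$ and $K$ are orthogonal, $J\subseteq\{i\mid\phi(\alpha_i)=0\}\subseteq J\cup K$, and $\alpha_j\in\mathbb Z\Lambda$ for $j\in J$.*

(b) *For $\lambda\in\Lambda$, the space $V(\lambda)^0$ is the simple $U_J$-module of highest weight $\lambda$. For polynomial $V$, each $U_J$-highest weight vector in $V^0$ is a highest weight vector of $V$, and its weight lies in $\Lambda$.*

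*Proof.* The orthogonality and the first inclusion follow from the definitions. Suppose $\phi(\alpha_i)=0$ and $i\notin K$. For generic $\lambda$, the weight $2\lambda-\alpha_i$ is a highest weight of $V(\lambda)^{\otimes2}$, so it lies in $\Lambda$. Hence $\alpha_i\in\mathbb Z\Lambda$, which proves (a).

The space $V(\lambda)^0$ is generated from $x_\lambda$ by the $F_i$ with $\phi(\alpha_i)=0$. For $l\in K$, the element $F_l$ kills $x_\lambda$ and commutes with the $F_j$, $j\in J$. This gives the first statement of (b), and the second follows by semisimplicity. ∎

**1.3.** Let $r$ be admissible. Let $r_0=s_{i_m}\cdots s_{i_1}$ be a reduced expression of the shortest element of $rW_K$, and put $y_a=s_{i_a}\cdots s_{i_1}$. The element $r_0$ is shortest in $r_0W_{J\cup K}$, so $\phi(y_{a-1}^{-1}\alpha_{i_a})>0$ for all $a$.

If $V$ is polynomial and $\phi(\mu)=0$, it follows that $y_{a-1}\mu+\alpha_{i_a}$ is not a weight of $V$. So $E_{i_a}$ kills $V_{y_{a-1}\mu}$, and the appropriate divided power of $F_{i_a}$ maps this space isomorphically onto $V_{y_a\mu}$. Composing, we get isomorphisms $V_\mu\to V_{r\mu}$. Extend them by zero on the other weight spaces to a map $t_r:V\to V$.

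The maps $t_r$ commute with module homomorphisms, and $t_rx_\lambda=x_{r\lambda}$ for $\lambda\in\Lambda$. By (6.1)(a), $t_r(x\otimes x')=t_rx\otimes t_rx'$. Therefore
$$\varrho_r[\xi\mid x]=[\xi\mid t_rx]$$
defines an algebra endomorphism $\varrho_r$ of $A$.

**1.4.** For admissible $r,c$, let $N_{\Lambda,r,c}$ be the sum of the following spaces:

- $C(\lambda)$, for $\lambda\in\Gamma\setminus\Lambda$;
- $[\xi\mid V(\lambda)]$, for $\lambda\in\Lambda$ and $\xi\perp U^-x_{r\lambda}$;
- $\tau[\xi\mid V(\lambda)]$, for $\lambda\in\Lambda$ and $\xi\perp U^-x_{c\lambda}$.

The *pivots* are the elements $d_\lambda=[\xi_{r\lambda}\mid x_{c\lambda}]$, $\lambda\in\Lambda$. They satisfy $d_\lambda d_\mu=d_{\lambda+\mu}$.

A prime $P$ has *type* $(\Lambda,r,c)$ if it contains $N_{\Lambda,r,c}$ and no pivot. In that case $\Lambda=\{\lambda\mid C(\lambda)\not\subseteq P\}$. Moreover $r\lambda$ and $c\lambda$ are the highest row and column weights of homogeneous elements of $C(\lambda)$ outside $P$. So a prime has at most one type.

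The next lemma collects two facts from the classical theory of group embeddings.

**1.5. Lemma.** (a) *Let $\varnothing\ne\Lambda\subseteq\Gamma$. Assume that for $\lambda,\lambda'\in\Gamma$, the module $V(\lambda)\otimes V(\lambda')$ has a highest weight in $\Lambda$ if and only if $\lambda,\lambda'\in\Lambda$. Then $\Lambda$ is a face.*

(b) *Let $V=V(\lambda)\otimes V(\lambda')$. For large $n$, the modules $V^{\otimes(n+1)}$ and $V(\lambda+\lambda')\otimes V^{\otimes n}$ have the same set of highest weights.*

*Proof.* Both statements concern characters, so we may work over $\mathbb C$ with $q=1$.

(a) The hypothesis says that $\bigoplus_{\lambda\notin\Lambda}C(\lambda)$ is a $(G\times G)$-prime ideal of $\mathbb C[M]$. It is prime because $G$ is connected. Since $\Lambda$ is countable, its zero set has a point $m$ which acts nontrivially on $V(\lambda)$ for every $\lambda\in\Lambda$.

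Write $m=\lim_{t\to0}g(t)$ with $g\in G(\mathbb C((t)))$. The Cartan decomposition gives $g=g_1\phi(t^{-1})g_2$, with $g_1,g_2\in G(\mathbb C[[t]])$ and $\phi$ dominant. Existence of the limit means that $\phi\le0$ on $\Gamma$. The limit is nonzero on $V(\lambda)$ exactly when $\phi(\lambda)=0$.

(b) Let $Y$ be the closure of the image of $G$ in $\mathbb P(\operatorname{End}V(\lambda))\times\mathbb P(\operatorname{End}V(\lambda'))$, in the Segre embedding. The forms of degree $n$ on $Y$ are the coefficients of $V^{\otimes n}$. If the linear forms in $C(\lambda+\lambda')$ had a common zero on $Y$, they would have one fixed by $B^+\times B^-$, where $B^\pm$ are the standard Borel subgroups. The only such fixed point is the pair of projections onto the highest weight lines, and $[\xi_{\lambda+\lambda'}\mid x_{\lambda+\lambda'}]$ does not vanish there. By the Nullstellensatz, $C(\lambda+\lambda')$ generates all forms of large degree. ∎

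**1.6.** Given a face $\Lambda$, let $A^0$ be the span of those $[\xi\mid x]\in A$ whose row and column weights are killed by $\phi$. By Lemma 1.2(b), restriction to $U_J$ identifies the algebra $A^0$ with the bialgebra of coefficients of the $U_J$-modules $V^0$. Put $g_\lambda=[\xi_\lambda\mid x_\lambda]$, and let $\Lambda^J$ be the set of $\delta\in\Lambda$ orthogonal to all $\alpha_j$, $j\in J$.

**Lemma.** *An ideal $\mathfrak a$ of $A^0$ containing $g_\lambda$ for some $\lambda\in\Lambda$ contains $g_\delta$ for some $\delta\in\Lambda^J$.*

*Proof.* The $g_\delta$ with $\delta\in\Lambda^J$ form a multiplicative set of central grouplike elements. Let $\mathcal H$ be the bialgebra obtained by inverting them. Suppose $V^0$ has dimension $n\ge1$. By characters, $(V^0)^{\otimes n}$ has a one-dimensional summand $k_\delta$ such that $(V^0)^*\otimes k_\delta$ is a summand of $(V^0)^{\otimes(n-1)}$. Here $\delta\in\Lambda^J$ by Lemma 1.2(b). Thus $\mathcal H$ is a Hopf algebra, and the matrix of coefficients of each $V^0$ is invertible over $\mathcal H$. We must show that $\mathfrak a\mathcal H=\mathcal H$.

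Suppose that $\zeta\in(V(\lambda)^0)^*$ is homogeneous and $[\zeta\mid x_\lambda]\in\mathfrak a\mathcal H$. Let $Y=V(\kappa)^0$ with $\kappa$ generic, and choose dual weight bases $x_a,\xi_a$ of $Y,Y^*$. Take the $U_J$-braiding $\psi:V(\lambda)^0\otimes Y\to Y\otimes V(\lambda)^0$ in which the $E_j$ act on $V(\lambda)^0$. Then $\psi(x_\lambda\otimes x_b)\doteq x_b\otimes x_\lambda$. For homogeneous $\xi\in Y^*$ write $(\xi\otimes\zeta)\psi=\sum_a\zeta_a\otimes\xi_a$. Then for all $b$,
$$\sum_a[\zeta_a\mid x_\lambda][\xi_a\mid x_b]\doteq[\xi\mid x_b][\zeta\mid x_\lambda]\in\mathfrak a\mathcal H.$$
By invertibility, $[\zeta_a\mid x_\lambda]\in\mathfrak a\mathcal H$ for all $a$.

For $j\in J$, one weight component of $\sum\zeta_a\otimes\xi_a$ is a nonzero multiple of $\zeta E_j\otimes\xi F_j$. Since $\kappa$ is generic, we can choose $\xi$ with $\xi F_j\ne0$. Hence $[\zeta E_j\mid x_\lambda]\in\mathfrak a\mathcal H$. Starting from $\zeta=\xi_\lambda$, we conclude that $\mathfrak a\mathcal H$ contains a whole column of an invertible matrix. ∎

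**1.7. Theorem.** *Every prime ideal $P$ of $A$ has a type.*

*Proof.* The homogeneous elements of $P$ generate a prime ideal, so we may assume that $P$ is graded. For polynomial $V$ put
$$Z(V)=\{\xi\in V^*\mid[\xi\mid V]\subseteq P\},\qquad D(V)=U^-\cdot Z(V)^\perp\subseteq V.$$
Module maps send $D(V)$ into $D(V')$, and $D(V\otimes V')\subseteq D(V)\otimes D(V')$.

Fix a translation invariant total order on $X$ refining $\le$. Let $m(V)$ be the largest weight of $D(V)$, or $-\infty$ if $D(V)=0$. It is also the largest weight of a functional outside $Z(V)$. Write $m(\lambda)=m(V(\lambda))$. Then $m(V)$ is the maximum of $m$ over the highest weights of $V$.

*Step 1: the face.* Let $\eta\notin Z(V')$ have weight $m(V')$. For any polynomial $V''$, take the braiding $\psi:V'\otimes V''\to V''\otimes V'$ in which $U^-$ acts on $V'$. For homogeneous $\zeta$ we have $(\zeta\otimes\eta)\psi\doteq\eta\otimes\zeta$ modulo $Z(V')\otimes V''^*$. Hence
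$$A[\eta\mid V']+P=[\eta\mid V']A+P.\tag1$$
Since $P$ is prime, it follows that
$$\xi\notin Z(V)\ \Longrightarrow\ \xi\otimes\eta\notin Z(V\otimes V').\tag2$$
Therefore $m(V\otimes V')=m(V)+m(V')$. By Lemma 1.5(a), $\Lambda=\{\lambda\mid m(\lambda)\ne-\infty\}$ is a face. By Lemma 1.5(b), $m$ is additive on $\Lambda$.

*Step 2: an eigenvalue identity.* Call a homogeneous $\xi\in V^*$ *singular* if it is nonzero on $D(V)$ and zero on $\sum_iF_iD(V)$. Let $\xi\in V(\lambda)^*$ and $\eta\in V(\kappa)^*$ be singular, of weights $\mu$ and $\mu'$.

Every non-leading term of the braiding $\psi^+$ applies some $F_i$ to one of the factors. So $(\eta\otimes\xi)\psi^+=q^{(\mu,\mu')}\xi\otimes\eta$ on $D(V(\lambda))\otimes D(V(\kappa))$. Applying this twice, we see that $(\xi\otimes\eta)(\psi^+)^2=q^{2(\mu,\mu')}\xi\otimes\eta$ on $D(V(\lambda)\otimes V(\kappa))$. If $\xi\otimes\eta$ is nonzero on $D(V')$ for a simple summand $V'\cong V(\nu)$, then (6.1)(c) gives
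$$2(\mu,\mu')=\omega(\nu)-\omega(\lambda)-\omega(\kappa),\qquad\text{where }\omega(\chi)=(\chi,\chi+2\rho).\tag3$$

*Step 3: the element $r$.* Fix a generic $\kappa\in\Lambda$. Since $m(2\kappa)=2m(\kappa)$, there are singular $\xi,\eta$ of weight $m(\kappa)$ with $\xi\otimes\eta$ nonzero on $D(V(2\kappa))$. By (3), $m(\kappa)$ has the same length as $\kappa$. Thus $m(\kappa)=r\kappa$ for some $r$, which we take longest in $rW_K$.

Now let $\lambda\in\Lambda$, and let $\xi\in V(\lambda)^*$ be singular of weight $\mu$. Choose a homogeneous $u\in U^-$ with $\xi u\notin Z(V(\lambda))$. For $n\ge1$ the functional $\eta=\xi_{rn\kappa}$ is singular, so $(\xi\otimes\eta)u\doteq\xi u\otimes\eta$ on $V(\lambda)\otimes D(V(n\kappa))$. By (2), $\xi\otimes\eta$ is nonzero on $D(V(\lambda)\otimes V(n\kappa))$. Hence (3) holds with $\nu=n\kappa+\chi$ for some weight $\chi$ of $V(\lambda)$. It reads
$$2n(\kappa,r^{-1}\mu-\chi)=\omega(\chi)-\omega(\lambda).$$

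Some $\chi$ occurs for two values of $n$, and for this $\chi$ both sides vanish. As $\omega(\chi)<\omega(\lambda)$ for weights $\chi\ne\lambda$, we get $\chi=\lambda$ and $(\kappa,\lambda-r^{-1}\mu)=0$. So the weight $r^{-1}\mu$ differs from $\lambda$ by a sum of roots $\alpha_l$ with $l\in K$. These $F_l$ kill $x_\lambda$, so $\mu=r\lambda$. Thus every singular functional has weight $r\lambda$, and
$$D(V(\lambda))=U^-x_{r\lambda}\qquad(\lambda\in\Lambda).$$
For $j\in J$, the weight $2\kappa-\alpha_j\in\Lambda$ is a highest weight of $V(\kappa)^{\otimes2}$. So $r(2\kappa-\alpha_j)$ does not exceed $2r\kappa$ in the total order, and $r\alpha_j>0$. Hence $r$ is admissible.

Applying all this to $\tau P$ yields an admissible $c$. We have shown that $N_{\Lambda,r,c}\subseteq P$, and that for $\lambda\in\Lambda$ neither $[\xi_{r\lambda}\mid V(\lambda)]$ nor $[V(\lambda)^*\mid x_{c\lambda}]$ lies in $P$.

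*Step 4: the pivots.* Let $\delta\in\Lambda^J$. Since $V(\delta)^0$ is one-dimensional, $2\delta$ is the only highest weight of $V(\delta)^{\otimes2}$ in $\Lambda$. So on coefficients modulo $P$, a braiding of $V(\delta)^{\otimes2}$ acts as a nonzero scalar. One of the braidings sends $x\otimes x_{c\delta}$ to a nonzero multiple of $x_{c\delta}\otimes x$, plus terms whose first factor has weight greater than $c\delta$. Consequently, for homogeneous $x$,
$$[\xi\mid x]\,d_\delta\doteq[\xi\mid x_{c\delta}][\xi_{r\delta}\mid x]\pmod P.$$
If $d_\delta\in P$, then (1) and primeness force $[V(\delta)^*\mid x_{c\delta}]\subseteq P$, which is false. So $d_\delta\notin P$.

Finally, the endomorphism $\theta=\tau\varrho_r\tau\varrho_c$ satisfies $\theta(g_\lambda)\doteq d_\lambda$. The ideal $A^0\cap\theta^{-1}(P)$ of $A^0$ contains no $g_\delta$ with $\delta\in\Lambda^J$. By Lemma 1.6 it contains no $g_\lambda$ with $\lambda\in\Lambda$. ∎

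## 2. Structure of the localizations

Fix a face $\Lambda$ and admissible $r,c$. We show that inverting the pivots in $A/N_{\Lambda,r,c}$ gives a skew-Laurent extension of a tensor product of two quantum Schubert cell algebras. We use the flag algebra $S$, the maps $\operatorname{col}_y$ and $\operatorname{row}_y$, and the algebras $Y_r\subseteq R_{\Lambda,r}\subseteq R_r$ of (6.2) and (6.3). Elements of $R_r$ have a weight and a degree, and an element of $S$ has the same name as its image in $R_r$.

**2.1. Proposition.** *There is an algebra homomorphism $\pi_r:A\to R_{\Lambda,r}$ with the following properties.*

(a) *If $\xi$ and $x$ have weights $\nu$ and $\mu$, then $\pi_r[\xi\mid x]$ has weight $\nu$ and degree $\mu$. It is zero unless $\phi(\mu)=0$ and $\nu\le r\mu$.*

(b) *$\pi_r[\xi\mid x_\lambda]=\xi$ for $\lambda\in\Lambda$ and $\xi\in V(\lambda)^*$.*

*Proof.* Let $p$ denote restriction of functions to the Hopf subalgebra of $U$ generated by $T$ and $U^-$. It kills a coefficient unless the row weight is at most the column weight. The map $p\circ\operatorname{col}_r$ has kernel $N^r$ and sends each $\xi_{r\lambda}$ to a unit. It therefore identifies $R_r$ with a subalgebra of $p(\mathcal O_q(G))$.

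Put $\pi_r=p\varrho_r$. Part (b) and the vanishing statement are clear. It remains to show that $\pi_r[\xi\mid x]$ lies in $R_{r,\mu}$ when $x\in V^0$ has weight $\mu$.

Let $\kappa$ be a large multiple of a generic weight. A $U_J$-highest weight vector of weight $\mu+\kappa$ in $V^0\otimes V(\kappa)^0$ is determined by its component in $V_\mu\otimes x_\kappa$. By Weyl's character formula, these vectors form a space of dimension $\dim V_\mu$. So there is one of the form
$$\tilde x=x\otimes x_\kappa+\sum_ax_a\otimes x_a',$$
where the $x_a'\in V(\kappa)^0$ have weights below $\kappa$. Since $r\alpha_j>0$ for $j\in J$, we have $\pi_r[\xi_{r\kappa}\mid x_a']=0$. Hence
$$\pi_r[\xi\otimes\xi_{r\kappa}\mid\tilde x]=\pi_r[\xi\mid x]\,\xi_{r\kappa}.$$
By Lemma 1.2(b), $\tilde x$ generates a copy of $V(\mu+\kappa)$, with $\mu+\kappa\in\Lambda$. By (b), the left side lies in $R_{r,\mu+\kappa}$. Now cancel the unit $\xi_{r\kappa}$. ∎

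**2.2.** Put $\beta=(\pi_r\otimes\pi_c\tau)\Delta$ and
$$\mathcal B=\bigoplus_{\mu\in\mathbb Z\Lambda}\mathcal B_\mu,\qquad\mathcal B_\mu=R_{r,\mu}\otimes R_{c,\mu}=(Y_r\otimes Y_c)e_\mu,\qquad e_\mu=\xi_{r\mu}\otimes\xi_{c\mu}.$$
The weights of the two tensor factors give an action of $H$ on $\mathcal B$. We call $\mu$ the *degree*.

For $[\xi\mid x]\in C(\lambda)$ and dual weight bases $x_a,\xi_a$ we have
$$\beta[\xi\mid x]=\sum_a\pi_r[\xi\mid x_a]\otimes\pi_c\tau[\xi_a\mid x].\tag1$$
The $a$-th term has degree equal to the weight of $x_a$, and it vanishes unless $x_a\in V(\lambda)^0$. So $\beta$ is an $H$-equivariant homomorphism $A\to\mathcal B$. For $\lambda\in\Lambda$, the term of degree $\lambda$ is $\xi\otimes x^\flat$.

Each weight $\mu\ne\lambda$ of $V(\lambda)^0$ satisfies $r\mu<r\lambda$ and $c\mu<c\lambda$. Proposition 2.1(a) therefore gives, for $\xi,\eta\in V(\lambda)^*$,
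$$\beta(\operatorname{col}_c\xi)\doteq\xi\otimes\xi_{c\lambda},\qquad\beta(\operatorname{row}_r\eta)\doteq\xi_{r\lambda}\otimes\eta,\qquad\beta(d_\lambda)\doteq e_\lambda.\tag2$$

**2.3. Theorem.** *The kernel of $\beta$ is $N_{\Lambda,r,c}$. The pivots form an Ore set in $A/N_{\Lambda,r,c}$, and $\beta$ induces an isomorphism of the localization onto $\mathcal B$. Hence $\beta^{-1}$ is a homeomorphism from $\operatorname{spec}\mathcal B$ onto the set of primes of type $(\Lambda,r,c)$. All these primes are completely prime.*

*Proof.* Write $N=N_{\Lambda,r,c}$. Let $a=\sum a_\lambda\notin N$ with $a_\lambda\in C(\lambda)$, and suppose $\beta(a)=0$.

We first show that $N\subseteq\ker\beta$. By (6.4)(b), $\mathcal B$ is a domain, so $\ker\beta$ is prime and has a type by Theorem 1.7. By (2.2) and Proposition 2.1(a), its face is $\Lambda$ and its highest row and column weights are $r\lambda$ and $c\lambda$. So the type is $(\Lambda,r,c)$, and $N\subseteq\ker\beta$.

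We may thus assume that each nonzero $a_\lambda$ lies outside $N$. Take $\lambda$ maximal with $a_\lambda\ne0$. The component of $\beta(a)$ of degree $\lambda$ is the image of $a_\lambda$ under $[\xi\mid x]\mapsto\xi\otimes x^\flat$. This map on $C(\lambda)$ has kernel $N\cap C(\lambda)$, so $\beta(a)\ne0$, a contradiction. Hence $\ker\beta=N$.

By Lemma 6.3(a), $\mathcal B$ is spanned by elements $(\xi\otimes\eta)e_\mu$ with $\xi,\eta\in V(\lambda)^*$ homogeneous, $\lambda\in\Lambda$ and $\mu\in\mathbb Z\Lambda$. By (2.2)(2),
$$\beta(\operatorname{col}_c\xi\cdot\operatorname{row}_r\eta)\doteq(\xi\otimes\eta)e_\lambda.$$
The $e_\mu$ commute with these elements up to scalars. Thus every element of $\mathcal B$ is both a left and a right fraction over $\beta(A)$ with denominator some $\beta(d_\lambda)$. The remaining statements follow from (6.4)(a),(b) and the correspondence of primes under noetherian localization. ∎

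The equality $\ker\beta=N_{\Lambda,r,c}$ is the counterpart of the conjecture recorded in [8, (2.3)].

## 3. Tensor product decompositions of $H$-primes

We keep the notation of Section 2. By (6.2)(a), if $b\in\mathcal B_\mu$ has weights $(\nu,\nu')$ and $\kappa\in\mathbb Z\Lambda$, then
$$e_\kappa b\,e_\kappa^{-1}=q^{(\kappa,\;2\mu-r^{-1}\nu-c^{-1}\nu')}\,b.\tag{$\dagger$}$$

**3.1. Lemma.** *Every $H$-invariant ideal of $\mathcal B$ is graded by degree. Hence extension and contraction give inverse bijections between the $H$-primes of $Y_r\otimes Y_c$ and those of $\mathcal B$.*

*Proof.* Fix $(\nu,\nu')$. The form is positive definite and $q$ is not a root of unity. So in $(\dagger)$, distinct $\mu\in\mathbb Z\Lambda$ give distinct characters of $\mathbb Z\Lambda$. An ideal is stable under conjugation by the $e_\kappa$, which proves the first statement.

The $e_\mu$ are units normalizing each $H$-invariant ideal of $\mathcal B_0=Y_r\otimes Y_c$. Thus the invariant ideals of $\mathcal B_0$ and $\mathcal B$ correspond, compatibly with products. ∎

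**3.2. Theorem.** *The $H$-primes of $A$ of type $(\Lambda,r,c)$ are the ideals $P=P(\Lambda;r,v;c,w)$ with $v\ge r$ and $w\ge c$. They satisfy*
$$S_\Lambda\cap\operatorname{col}_c^{-1}(P)=S_\Lambda\cap Q_{r,v},\qquad S_\Lambda\cap\operatorname{row}_r^{-1}(P)=S_\Lambda\cap Q_{c,w},\tag1$$
*and these equations determine $v$ and $w$. If $r\le v'\le v$ and $c\le w'\le w$, then $P\subseteq P(\Lambda;r,v';c,w')$. Also $\tau P=P(\Lambda;c,w;r,v)$.*

*Proof.* By (6.2)(b) and (6.4)(c), the $H$-primes of $Y_r\otimes Y_c$ are the ideals $\mathfrak q_{r,v}\otimes Y_c+Y_r\otimes\mathfrak q_{c,w}$. The extension of this ideal to $\mathcal B$ is the kernel of
$$\mathcal B\to(R_{\Lambda,r}/Q_{r,v})\otimes(R_{\Lambda,c}/Q_{c,w}).$$
Lemma 3.1 and Theorem 2.3 now give the first statement. Equations (1) follow from (2.2)(2), and they determine $v,w$ by Lemma 6.3(a). The inclusion follows from (6.2)(b). The last statement follows from (1), since $\tau$ interchanges rows and columns. ∎

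Theorems 1.7, 2.3 and 3.2 together prove Theorem A.

**3.3. Proof of Theorem C.** Let $\overline{\mathcal B}$ be the factor of $\mathcal B$ corresponding to $P=P(\Lambda;r,v;c,w)$. Let $f\ne0$ be a central $H$-eigenvector in its quotient division ring, of weights $(\nu,\nu')$.

The elements $b\in\overline{\mathcal B}$ with $bf\in\overline{\mathcal B}$ form a nonzero invariant ideal. By Lemma 3.1 it contains some $b\ne0$ of degree $0$ which is an $H$-eigenvector. Then $bf$ is an eigenvector for $H$ and for conjugation by the $e_\kappa$. By $(\dagger)$ it has a single degree $\mu$, and
$$r^{-1}\nu+c^{-1}\nu'-2\mu\perp\Lambda.\tag1$$
If $\nu=\nu'=0$, then $\mu=0$, and $f\in k$ by (6.4)(c). So the center describing the stratum is a Laurent polynomial ring over $k$. Its number of variables is the rank of the group of pairs $(\nu,\nu')$ that occur.

For $\lambda\in X^+$, the element $f$ commutes with $\xi_{v\lambda}\xi_{r\lambda}^{-1}\otimes1$ and with $1\otimes\xi_{w\lambda}\xi_{c\lambda}^{-1}$. By (6.2)(a), this means that
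$$(v^{-1}+r^{-1})\nu=2\mu=(w^{-1}+c^{-1})\nu'.\tag2$$
Put $\mathbf x=(r^{-1}\nu,c^{-1}\nu')$. Condition (1) says that $(\mu,\mu)$ is the projection of $\mathbf x$ on the diagonal copy of $\mathbb Q\Lambda$. Condition (2) then says that $\sigma_\Lambda\mathbf x=(v^{-1}r\oplus w^{-1}c)\mathbf x$.

Conversely, let $\mathbf x$ solve this equation. Replacing it by a multiple, assume that $\mathbf x=(2\kappa,2\kappa')$ with $\kappa,\kappa'\in X$, and that its projection $(\mu,\mu)$ has $\mu\in\mathbb Z\Lambda$. Put $\lambda=\mu-\kappa$ and $\lambda'=\mu-\kappa'$. Then $v\lambda=r\kappa$ and $w\lambda'=c\kappa'$. The element
$$f=\xi_{v\lambda}\xi_{r\kappa}\otimes\xi_{w\lambda'}\xi_{c\kappa'}$$
is a quotient of nonzero eigenvectors of $\overline{\mathcal B}$, and it has weights $(2r\kappa,2c\kappa')$. By (6.2)(a), conjugation by $f$ acts in degree $\mu_0\in\mathbb Z\Lambda$ by $q^{(2\kappa+2\kappa'-2\mu,\;\mu_0)}=1$. So $f$ is central. ∎

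## 4. Inclusions among $H$-primes

We prove Theorem B by moving the pivots of the larger prime, one simple reflection at a time, until they are highest weight coefficients.

**4.1.** Fix $i$, put $s=s_i$, and define $\partial[\xi\mid x]=[\xi E_i\mid x]$. For $a$ of row weight $\nu$ let $\chi(a)=q^{(\alpha_i,\nu)}$. The operator $\partial$ is homogeneous and locally nilpotent, and
$$\partial(ab)=\partial(a)b+\chi(a)a\,\partial(b),\qquad\chi(\partial a)=p\,\chi(a),\qquad p=q^{-(\alpha_i,\alpha_i)}.$$
Put $\partial_n=\partial^n/\prod_{m=1}^n(1+p+\dots+p^{m-1})$. Then
$$\partial_n(ab)=\sum_{m=0}^n\chi(a)^{n-m}\,\partial_m(a)\,\partial_{n-m}(b).\tag1$$

For an $H$-prime $P$ let $\widehat P=\{a\mid\partial^na\in P\text{ for all }n\ge0\}$. This is a graded ideal. By (1), the least $n$ with $\partial_na\notin P$ is additive on products of homogeneous elements. So $\widehat P$ is again an $H$-prime. The same construction applies to graded completely prime ideals of $S$.

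**4.2. Lemma.** *Let $P,P'$ be $H$-primes. Suppose there are homogeneous $f\in P'$ and $g\notin P'$ with $\partial f=g$ and $\partial g=0$. If $\widehat P\subseteq P'$, then $P\subseteq P'$.*

*Proof.* Suppose not. Choose a homogeneous $a\in P\setminus P'$ and $N\ge0$ with $\partial_{N+1}a=0$, such that $N$ is as small as possible. If $N=0$ then $a\in\widehat P$, so $N\ge1$.

For homogeneous $b\in P$ with $\partial_{N+1}b=0$, put
$$b^*=fbg-\gamma\,gbf\in P\cap P',\qquad\gamma=p^{-N-1}\chi(fb)^{-1}.$$
By (4.1)(1),
$$\partial_{n+1}(b^*)=\chi(f)^n(1-p^{n-N})\,g\,\partial_n(b)\,g+\chi(f)^{n+1}f\,\partial_{n+1}(b)\,g-\gamma\,\chi(g)^{n+1}g\,\partial_{n+1}(b)\,f.$$
Taking $n=N$ gives $\partial_{N+1}(b^*)=0$. If $n<N$ and $\partial_nb\notin P'$, then $\partial_{n+1}(b^*)\notin P'$. Indeed, the last two terms lie in $P'$, while $p^{n-N}\ne1$ and $P'$ is completely prime.

Apply this operation $N$ times, starting from $a$. We obtain a homogeneous $h\in P\cap P'$ with $\partial_{N+1}h=0$ and $\partial_Nh\notin P'$. The homogeneous element
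$$a\,\partial_N(h)-\chi(\partial_Na)^{-N}\partial_N(a)\,h$$
lies in $P\setminus P'$ and is killed by $\partial_N$. (If $\partial_Na$ were zero, $N$ would not be minimal.) This contradicts the choice of $N$. ∎

**4.3. Proposition.** *Let $P=P(\Lambda;r,v;c,w)$ and $\alpha=r^{-1}\alpha_i$. Exactly one of the following holds, where $\Phi_J,\Phi_K$ are the root subsystems of $J,K$.*

1. *$\alpha<0$ and $\alpha\notin\Phi_K$. Then $\widehat P=P(\Lambda;sr,v;c,w)$.*
2. *$\alpha=-\alpha_l$ with $l\in K$. Then $\widehat P=P(\Lambda;r,v*s_l;c,w)$.*
3. *$\alpha=\alpha_j$ with $j\in J$. Then $\widehat P=P(\Lambda;r,v;c,w*s_j)$.*
4. *$\alpha>0$ and $\alpha\notin\Phi_J$. Then $\widehat P=P$.*

*Proof.* Since $r$ is admissible and $r\alpha$ is simple, $\alpha\in\Phi_J$ forces case 3 and $\alpha\in\Phi_K$ forces case 2. So the list is complete. In case 1 the element $sr$ is admissible.

The spaces $[V^*\mid x]$ are $\partial$-stable, so $\widehat P=P(\Lambda;\hat r,\hat v;c,\hat w)$ for some $\hat r,\hat v,\hat w$.

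Let $r^-=\min(r,sr)$. The ideals $N_v$ and $N^{r^-}\subseteq N^r$ of $S$ are $\partial$-stable. So $\widehat{Q_{r,v}}$ contains both of them. It contains no $\xi_{v\lambda}$, and it contains no $\xi_{r^-\lambda}$ because $\partial^m\xi_{r^-\lambda}\doteq\xi_{r\lambda}$ for some $m$. By (6.2)(c), $\widehat{Q_{r,v}}=Q_{r^-,v}$. As $\operatorname{col}_c$ commutes with $\partial$, equation (3.2)(1) and Lemma 6.3 show that $(\hat r,\hat v)$ is as claimed in each case.

It remains to find $\hat w$. For $\lambda\in\Lambda$ and $\eta\in V(\lambda)^*$, we have $\eta\in Q_{c,\hat w}$ if and only if $\partial^n\operatorname{row}_{\hat r}\eta\in P$ for all $n$.

*Cases 1 and 2.* Let $m=\langle\hat r\lambda,\alpha_i^\vee\rangle\ge0$. The element $\partial^n\operatorname{row}_{\hat r}\eta$ is zero for $n>m$. For $n<m$ it lies in $P$, because its row weight exceeds $r\lambda$. For $n=m$ it is a nonzero multiple of $\operatorname{row}_r\eta$. So $\hat w=w$.

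*Case 4.* Write $\partial^n\operatorname{row}_r\eta=[\xi\mid x]$, where $\xi$ has weight $r\lambda-n\alpha_i$ and $x^\flat=\eta$. A term of degree $\mu$ in (2.2)(1) can be nonzero only if $r(\lambda-\mu)\le n\alpha_i$. But $r(\lambda-\mu)$ is a sum of positive roots $r\alpha_j$ with $j\in J$, none equal to $\alpha_i$. So $\mu=\lambda$, and $\beta[\xi\mid x]=\xi\otimes\eta$. If $\eta\in Q_{c,w}$, then $[\xi\mid x]\in P$ for all $n$. Hence $\hat w=w$.

*Case 3.* Let $\lambda\in\Lambda$ be generic, $m=\langle\lambda,\alpha_j^\vee\rangle>0$ and $\mu=2\lambda-m\alpha_j$. This is a highest weight of $V(\lambda)^{\otimes2}$, so $\mu\in\Lambda$. Its stabilizer is $W_{K\cup\{j\}}$. Since $(r\mu,\alpha_i)=0$, the operator $\partial$ kills $\operatorname{row}_r(S_{\mathbb N\mu})$. Therefore $Q_{c,\hat w}$ and $Q_{c,w}$ have the same intersection with $S_{\mathbb N\mu}$. The element $cs_j$ is longest in $cW_{K\cup\{j\}}$, so Lemma 6.3 gives $\hat w*s_j=w*s_j$.

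It now suffices to show that $\hat w\alpha_j<0$. The functionals on $V(\lambda)$ of weight $r\lambda-n\alpha_i$ are the multiples of $\xi_{r\lambda}E_i^n$, and $\widehat P$ is $\partial$-stable. Hence a homogeneous element of $C(\lambda)$ outside $\widehat P$, with row weight in $r\lambda-\mathbb N\alpha_i$, has column weight at least $\hat w\lambda$.

The element $\operatorname{row}_r(\xi_{\hat w\mu})$ lies in $C(\lambda)C(\lambda)$ but not in $\widehat P$. Its row weight is $r(2\lambda-m\alpha_j)$. So it is a sum of products of two homogeneous elements of $C(\lambda)$, each with row weight in $r(\lambda-\mathbb N\alpha_j)=r\lambda-\mathbb N\alpha_i$. Its column weight $\hat w\mu=2\hat w\lambda-m\hat w\alpha_j$ is therefore at least $2\hat w\lambda$. Thus $\hat w\alpha_j<0$. ∎

The following theorem contains Theorem B.

**4.4. Theorem.** *For $P=P(\Lambda;r,v;c,w)$ and $P'=P(\Lambda';r',v';c',w')$, the following are equivalent.*

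(a) *$P\subseteq P'$.*

(b) *$P\cap\operatorname{col}_{c'}(S_{\Lambda'})\subseteq P'$ and $P\cap\operatorname{row}_{r'}(S_{\Lambda'})\subseteq P'$.*

(c) *$\Lambda'\subseteq\Lambda$, and $(*)$ has a solution $y_1,y_2\in W_J$, $z_1,z_2\in W_{K'}$.*

*Proof.* Clearly (a) implies (b). Condition (b) implies $\Lambda'\subseteq\Lambda$, since the pivots of $P'$ then lie outside $P$. So assume $\Lambda'\subseteq\Lambda$, and note that $K\subseteq K'$.

We first observe that $(*)$ is solvable if and only if the following system is:
$$ry_1\le r'z_1,\qquad v'\le v*y_2*z_1^{-1},\qquad cy_2\le c'z_2,\qquad w'\le w*y_1*z_2^{-1}.\tag{$**$}$$
Any solution of $(*)$ solves $(**)$. Conversely, if $v'\le v*y_2*z_1^{-1}$, the subword property gives $z\le z_1$ and $y\le y_2$ with $v'z\le v*y_2=vy$. By admissibility, $r'z_1\le r'z$ and $cy\le cy_2$. Treating $y_1,z_2$ in the same way gives a solution of $(*)$.

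We prove (b)$\Rightarrow$(c)$\Rightarrow$(a) by induction on $\ell(r')+\ell(c')$.

*Initial case: $r',c'\in W_{K'}$.* Then both are equal to the longest element $o$ of $W_{K'}$. Consider the condition
$$r,c\in W_{K'},\qquad v'\le v*(r^{-1}o),\qquad w'\le w*(c^{-1}o).\tag1$$
If (1) holds, then $y_1=y_2=1$, $z_1=or$, $z_2=oc$ solve $(**)$. Conversely, $(**)$ forces $r,c,y_1,y_2\in W_{K'}$ and $z_1^{-1}\le r^{-1}o$. Each $s_j$ with $j\in J\cap K'$ is a left descent of $r^{-1}o$. So $y_2*z_1^{-1}\le y_2*(r^{-1}o)=r^{-1}o$, and similarly for $c$. Thus (c) is equivalent to (1).

Assume (b). Then $[\xi_\lambda\mid x_\lambda]\notin P$ for $\lambda\in\Lambda'$, so $r,c\in W_{K'}$. Whenever $r,c\in W_{K'}$, equation (3.2)(1) and Lemma 6.3(b) give
$$\begin{aligned}S_{\Lambda'}\cap\operatorname{col}_o^{-1}(P)&=S_{\Lambda'}\cap Q_{o,\,v*(r^{-1}o)},\\ S_{\Lambda'}\cap\operatorname{row}_o^{-1}(P)&=S_{\Lambda'}\cap Q_{o,\,w*(c^{-1}o)}.\end{aligned}\tag2$$
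Now (1) follows from (b) and Lemma 6.3(a).

Assume (1), and let $\phi'$ define $\Lambda'$. Let $\overline{\mathcal B}$ be the factor of $\mathcal B$ corresponding to $P$. It is a domain graded by degree. The image of $A$ in it involves only degrees $\mu$ with $\phi'(\mu)\le0$. So taking the part with $\phi'(\mu)=0$ gives a homomorphism $A\to\overline{\mathcal B}$, whose kernel $P''$ is an $H$-prime containing $P$.

The ideal $P''$ contains $C(\lambda)$ for $\lambda\notin\Lambda'$. By (2.2)(2), it agrees with $P$ on $\operatorname{col}_o(S_{\Lambda'})$ and $\operatorname{row}_o(S_{\Lambda'})$. By (2) and Theorem 3.2,
$$P\subseteq P''=P\bigl(\Lambda';o,v*(r^{-1}o);o,w*(c^{-1}o)\bigr)\subseteq P'.$$

*Inductive step.* All three conditions are symmetric under $\tau$, so assume $r'\notin W_{K'}$. Take a generic $\lambda\in\Lambda'$ and choose $i$ with $(r'\lambda,\alpha_i)<0$. Case 1 of Proposition 4.3 gives $\widehat{P'}=P(\Lambda';sr',v';c',w')$, so the theorem holds for the pair $(\widehat P,\widehat{P'})$. We make three claims.

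(i) *If $\widehat P\subseteq\widehat{P'}$, then $P\subseteq P'$.* Choose $\xi$ of weight $r'\lambda+\alpha_i$ with $\xi E_i=\xi_{r'\lambda}$. Then $f=[\xi\mid x_{c'\lambda}]$ lies in $P'$, and $g=\partial f$ is a pivot of $P'$ with $\partial g=0$. So Lemma 4.2 applies.

(ii) *Condition (b) for $(P,P')$ implies (b) for $(\widehat P,\widehat{P'})$.* The column condition carries over because $\operatorname{col}_{c'}(S_{\Lambda'})$ is $\partial$-stable. Let $\eta\in S_{\Lambda'}$ be homogeneous with $\operatorname{row}_{sr'}\eta\in\widehat P$. Applying a power of $\partial$ gives $\operatorname{row}_{r'}\eta\in P$, and so $\operatorname{row}_{r'}\eta\in P'$. Thus $\eta\in Q_{c',w'}$, whence $\operatorname{row}_{sr'}\eta\in\widehat{P'}$.

(iii) *The system $(**)$ is solvable for $(P,P')$ if and only if it is solvable for $(\widehat P,\widehat{P'})$.* We have $sr'z<r'z$ for all $z\in W_{K'}$. By the lifting property, the first inequality for $(P,P')$ is equivalent to
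$$\min(ry_1,sry_1)\le sr'z_1.\tag3$$
We go through the cases of Proposition 4.3 for $P$.

In case 1 the left side of (3) is $sry_1$, and in case 4 it is $ry_1$. In both cases the two systems coincide.

In case 3 the left side is $r\min(y_1,s_jy_1)$, and $\widehat P$ has $w*s_j$ in place of $w$. A solution for $(P,P')$ gives one for $(\widehat P,\widehat{P'})$ on replacing $y_1$ by $\min(y_1,s_jy_1)$. In the other direction, replace $y_1$ by $s_j*y_1$.

In case 2, $s_l$ lies in $W_{K'}$ and commutes with $W_J$. The left side of (3) is $ry_1s_l<ry_1$, and $\widehat P$ has $v*s_l$ in place of $v$. The map $z\mapsto sr'z$ reverses the order on $W_{K'}$. By the lifting property on the right, a solution for $(P,P')$ gives one for $(\widehat P,\widehat{P'})$ on replacing $z_1$ by $\min(z_1,z_1s_l)$. In the other direction, replace $z_1$ by $z_1*s_l$.

By induction, claims (ii) and (iii) give (b)$\Rightarrow$(c), and claims (iii) and (i) give (c)$\Rightarrow$(a). ∎

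**4.5. Corollary.** *Every $H$-prime $P$ is the prime radical of the ideal generated by the elements of $P$ of the form $[\xi\mid x_{y\lambda}]$ or $[\xi_{y\lambda}\mid x]$, with $y\in W$ and $\lambda\in\Gamma$.*

*Proof.* This ideal is graded, so each prime $P'$ minimal over it is an $H$-prime. Condition (b) of Theorem 4.4 holds, and so $P\subseteq P'$. ∎

## 5. Illustration: matrices and symplectic matrices

**5.1.** For $A=\mathcal O_q(M_n(k))$, the set $\Gamma$ consists of the partitions with at most $n$ parts. The faces are the sets $\Lambda_t$ of partitions with at most $t$ parts, for $0\le t\le n$. Here $J=\{1,\dots,t-1\}$ and $K=\{t+1,\dots,n-1\}$.

An admissible permutation increases on $[1,t]$ and decreases on $[t+1,n]$. So it amounts to a sequence $r_1<\dots<r_t$. The pivots are the products of the quantum minors $[r_1\cdots r_l\mid c_1\cdots c_l]$, and $\pi_r$ is the lower step-triangular map of [8]. Theorem A becomes [8, Theorem 3.5], together with a list of the invariant primes of the triangular factors.

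For $n=3$ the sets $\Pi_{\Lambda_t}$ have $1,7,12,6$ elements. This gives the $230$ primes found in [9].

For $n=2$, take $P=P(\Lambda_2;1,s;1,1)=\langle X_{12}\rangle$ and $\Lambda'=\Lambda_1$. Condition $(*)$ reduces to $w'\le r'$. It says that $P'$ contains the first row or the second column, as it should.

**5.2.** Let $G=GSp_4$ and let $V_0$ be its natural module, so that $M$ is the monoid of $4\times4$ symplectic matrices. The Weyl group is dihedral of order $8$. Its elements of lengths $0,1,2,3,4$ lie below $8,6,4,2,1$ elements respectively. There are four faces.

| rank in $M$ | $J$ | $K$ | lengths of admissible $r$ | size of $\Pi_\Lambda$ |
|---|---|---|---|---|
| 0 | $\varnothing$ | $\{1,2\}$ | 4 | 1 |
| 1 | $\varnothing$ | $\{2\}$ | 1, 2, 3, 4 | 13 |
| 2 | $\{1\}$ | $\varnothing$ | 0, 1, 2, 3 | 20 |
| 4 | $\{1,2\}$ | $\varnothing$ | 0 | 8 |

Thus $A$ has exactly $1+169+400+64=634$ winding-invariant primes.

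**5.3.** The radical cannot be omitted from Corollary 4.5, even if all elements of the spaces $P\cap C(\lambda)$ are allowed as generators.

Let $A$ be the even part of $\mathcal O_q(M_2(k))$, and let $P=A\cap\langle X_{12},X_{21}\rangle$. The weight space containing $X_{12}X_{21}\in P$ is spanned by the quantum determinant and the middle diagonal coefficient of $V(2,0)$. Neither lies in $P$, because the counit vanishes on $P$ and not on them. Since $A$ has nothing in degree $1$, the element $X_{12}X_{21}$ is not in the ideal generated by the spaces $P\cap C(\lambda)$.

## 6. Appendix. Braidings and quantum flag algebras

This appendix states the known results used above and derives one lemma from them.

**6.1.** (a) Suppose $E_i$ kills weight vectors $x,x'$ whose weights pair with $\alpha_i^\vee$ to give $n,n'$. The coproduct formula for divided powers gives
$$F_i^{(n+n')}(x\otimes x')=F_i^{(n)}x\otimes F_i^{(n')}x'.$$
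Fix highest weight vectors $x_\lambda$. Define $x_{y\lambda}$ by applying such divided powers along a reduced word for $y$, and let $\xi_{y\lambda}$ be the functional of weight $y\lambda$ with $\xi_{y\lambda}(x_{y\lambda})=1$. Embed $V(\lambda+\mu)$ in $V(\lambda)\otimes V(\mu)$ by $x_{\lambda+\mu}\mapsto x_\lambda\otimes x_\mu$. Then $x_{y(\lambda+\mu)}=x_{y\lambda}\otimes x_{y\mu}$.

(b) The anti-involution of $U$ fixing $T$ and interchanging $E_i$ and $F_iK_i$ preserves the coproduct. Its transpose $\tau$ is an algebra involution of $\mathcal O_q(G)$. It preserves each $C(\lambda)$ and interchanges row and column weights. There is a weight-preserving isomorphism $x\mapsto x^\flat$ from $V(\lambda)$ to $V(\lambda)^*$ with $x_\lambda^\flat=\xi_\lambda$ and $\tau[x'^\flat\mid x]=[x^\flat\mid x']$.

(c) There are two natural isomorphisms $\psi^\pm:V\otimes V'\to V'\otimes V$ [15, Chapter 7]. On vectors of weights $\mu,\mu'$, they send $x\otimes x'$ to $q^{\pm(\mu,\mu')}x'\otimes x$ plus further terms. Each further term applies an element of $U^+_\gamma$ to one factor and an element of $U^-_{-\gamma}$ to the other, for some $\gamma>0$. In one braiding $U^+$ acts on $x$, and in the other it acts on $x'$. The term with $\gamma=\alpha_i$ is a nonzero multiple of the one given by $E_i$ and $F_i$.

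On a summand $V(\nu)$ of $V(\lambda)\otimes V(\kappa)$, the map $(\psi^+)^2$ is the scalar $q^{\omega(\nu)-\omega(\lambda)-\omega(\kappa)}$ [5]. Fractional powers of $q$ are harmless, since on $V(\lambda)\otimes V(\kappa)$ a scalar multiple of $\psi^\pm$ is defined over $k$. The same facts hold for $U_J$.

**6.2.** Let $S=\bigoplus_{\lambda\in X^+}V(\lambda)^*$, where $\xi\eta$ is the restriction of $\xi\otimes\eta$ to $V(\lambda+\mu)$. It is graded by weight and by the *degree* $\lambda$. For a submonoid $\Lambda\subseteq X^+$, let $S_\Lambda$ be the part with degrees in $\Lambda$. By (6.1)(a), the maps $\operatorname{col}_y(\xi)=[\xi\mid x_{y\lambda}]$ and $\operatorname{row}_y=\tau\circ\operatorname{col}_y$ embed $S$ in $\mathcal O_q(G)$. Put
$$N^r=\bigoplus_\lambda(U^-x_{r\lambda})^\perp,\qquad N_v=\bigoplus_\lambda(U^+x_{v\lambda})^\perp.$$

(a) These are completely prime ideals [16, Section 10.1]. For $\xi$ of weight $\nu$ and degree $\mu$, the braiding gives
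$$\xi_{r\lambda}\,\xi\equiv q^{(\lambda,\mu)-(r\lambda,\nu)}\,\xi\,\xi_{r\lambda}\pmod{N^r},\qquad\xi_{v\lambda}\,\xi\equiv q^{(v\lambda,\nu)-(\lambda,\mu)}\,\xi\,\xi_{v\lambda}\pmod{N_v}.$$
Let $R_r=\bigoplus_{\mu\in X}R_{r,\mu}$ be the localization of $S/N^r$ at the elements $\xi_{r\lambda}$, graded by degree, and put $Y_r=R_{r,0}$. Then $R_{r,\mu}=Y_r\xi_{r\mu}$, where $\xi_{r\mu}$ is defined for all $\mu\in X$ by multiplicativity.

(b) The algebra $Y_r$ is isomorphic or anti-isomorphic to a quantum Schubert cell algebra, compatibly with weights. For $v\ge r$, the ideal $\mathfrak q_{r,v}$ of $Y_r$ induced by $N_v$ is completely prime and contains no $\xi_{v\lambda}\xi_{r\lambda}^{-1}$. The map $v\mapsto\mathfrak q_{r,v}$ is an anti-isomorphism of posets from $\{v\mid v\ge r\}$ onto the graded primes of $Y_r$. The mirror statement, with the roles of $N^r$ and $N_v$ interchanged, also holds.

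The mirror statement is [24, Theorem 2.6] together with [25, Theorem 3.1], which builds on [12]. It holds for any $k$ and any non-root of unity $q$; see also [7, Section 2.3]. The two statements are interchanged by the Chevalley involution. The sources treat simple Lie algebras, and the general case follows by taking tensor products and using (6.4)(c).

(c) Let $Q_{r,v}$ be the preimage in $S$ of $\mathfrak q_{r,v}R_r$. *It is the only graded prime of $S$ which contains $N^r+N_v$ and none of the elements $\xi_{r\lambda},\xi_{v\lambda}$.* Indeed, by (b) any such prime equals some $Q_{r,v'}$. For regular $\lambda$, the relations $\xi_{v\lambda}\notin N_{v'}$ and $\xi_{v'\lambda}\notin N_v$ give $v\le v'\le v$.

Thus the mirror construction produces the same ideals. In particular, $Q_{r,v}\subseteq Q_{r',v'}$ whenever $r\le r'\le v'\le v$.

**6.3.** Let $\Lambda$ be a submonoid of $X^+$, and let $K=\{i\mid(\alpha_i,\Lambda)=0\}$. Put $R_{\Lambda,r}=\bigoplus_{\mu\in\mathbb Z\Lambda}R_{r,\mu}$. We also write $Q_{r,v}$ for the ideal $\mathfrak q_{r,v}R_{\Lambda,r}$. The first part of the next lemma is close to [23], and the second is a quantum form of a familiar identification of projected Richardson varieties.

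**Lemma.** (a) *Suppose $r$ is longest in $rW_K$. Then $R_{\Lambda,r}$ is the localization of $S_\Lambda/(S_\Lambda\cap N^r)$ at the $\xi_{r\lambda}$, $\lambda\in\Lambda$. Hence $v\mapsto S_\Lambda\cap Q_{r,v}$ is an anti-isomorphism of posets from $\{v\mid v\ge r\}$ onto the graded primes of $S_\Lambda$ which contain $S_\Lambda\cap N^r$ and no $\xi_{r\lambda}$. The ideal $S_\Lambda\cap Q_{r,v}$ also determines $r$.*

(b) *For any $r\le v$ and any $z\in W_K$ with $\ell(rz)=\ell(r)+\ell(z)$, we have $S_\Lambda\cap Q_{r,v}=S_\Lambda\cap Q_{rz,\,v*z}$.*

*Proof.* (a) The degree zero part of the localization is the directed union of the spaces $(U^-x_{r\lambda})^*\xi_{r\lambda}^{-1}\subseteq Y_r$ for $\lambda\in\Lambda$. Demazure modules have the classical characters for all $k$ and $q$, being spanned by global basis vectors [17]. So this union has the same finite weight multiplicities as the coordinate ring of the $B^-$-orbit of $r$ in the partial flag variety of type $K$.

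Likewise $Y_r$ has the multiplicities of the coordinate ring of $B^-rB^+/B^+$. Since $r$ is longest in its coset, the second orbit projects isomorphically onto the first. Hence the union is all of $Y_r$. The statement about primes follows from (6.2)(b). Finally, $r\lambda$ is the highest weight of $V(\lambda)^*$ modulo $Q_{r,v}$, and these weights determine $rW_K$.

(b) By induction, we may assume that $z=s$ is simple and $\Lambda=\{\lambda\in X^+\mid s\lambda=\lambda\}$. By (a), $S_\Lambda\cap Q_{r,v}=S_\Lambda\cap Q_{rs,y}$ for some $y\ge rs$. Comparing lowest weights gives $y\in\{v,vs\}$.

Suppose $y<ys$. Then $y\le v$, so $Q_{r,v}\subseteq Q_{r,y}\subseteq Q_{rs,y}$. Hence $Q_{r,y}$ and $Q_{rs,y}$ have the same intersection with $S_\Lambda$. This contradicts the mirror image of (a). Therefore $y=v*s$. ∎

**6.4.** (a) The algebra $A$ is noetherian. It is generated by the coefficients of $V_0$. Order them by decreasing height of the row weight minus the column weight. By (6.1)(c), any two commute up to a scalar, modulo products involving a generator earlier than both. So the criterion [2, I.8.17] applies, exactly as it does for $\mathcal O_q(G)$.

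(b) A quantum Schubert cell algebra is an iterated skew polynomial algebra $k[a_1][a_2;\sigma_2,\delta_2]\cdots[a_m;\sigma_m,\delta_m]$ in which each $\sigma_i$ multiplies the earlier variables by powers of $q$, and $\delta_i\sigma_i=q^{n_i}\sigma_i\delta_i$ with $n_i\ne0$ [7, Section 2.2]. Every prime of such an algebra is completely prime [10, Theorem 2.3]. The algebra $\mathcal B$ of (2.2) is a localization of an algebra of this form: adjoin the variables of $Y_r$, then those of $Y_c$, and then the $e_\mu$ for $\mu$ in a basis of $\mathbb Z\Lambda$.

(c) Each $T$-prime $\mathfrak q$ of $Y_r$ is strongly rational, meaning that $Z(\operatorname{Fract}Y_r/\mathfrak q)^T=k$ [2, II.6.4]. Let $Y,Y'$ be noetherian algebras with group actions, all of whose invariant primes are strongly rational. By [8, Lemma 3.2 and Proposition 3.3], the rule $(\mathfrak q,\mathfrak q')\mapsto\mathfrak q\otimes Y'+Y\otimes\mathfrak q'$ is a bijection from pairs of invariant primes onto the invariant primes of $Y\otimes Y'$ for the product group, and the latter are again strongly rational. We use this only for tori, where $H$-prime ideals in the sense of [8] are prime.
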